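\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pb}{\overline\Pi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal dividends under a ruin probability constraint in a L\'evy risk model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize the expected discounted dividends of an insurance portfolio subject to an upper
bound on its infinite-time ruin probability. The surplus is a spectrally negative L\'evy
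process whose L\'evy measure has a log-convex tail. This covers Brownian motion with drift and
the Cram\'er-Lundberg model with exponential, hyperexponential or Pareto claims. We prove that
one continuous non-decreasing curve solves the problem: for every positive initial surplus and
every non-trivial bound, the unique optimal strategy is reflection at a time shift of this
curve. The curve is the limit of an explicit backward recursion of one-dimensional obstacle
problems, modelled on the one that Albrecher, Azcue and Muler \cite{AAM} use for dividend
ratcheting. We also find its exact growth. Under the Cram\'er-Lundberg approximation it
approaches an explicit straight line, whose slope is the discount rate divided by the
adjustment coefficient.
\end{abstract}

\section{Introduction}

De Finetti \cite{dF} proposed to value an insurance portfolio by the largest expected
discounted sum of dividends that it can pay before ruin. For a spectrally negative L\'evy
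surplus, the work of Avram et al.\ \cite{APP}, Loeffen \cite{L} and Loeffen \& Renaud
\cite{LR} shows that a constant barrier is optimal whenever the L\'evy measure has a log-convex
tail. Some condition on the claims is needed, see Azcue \& Muler \cite{AM}. Under a constant
barrier, however, ruin is certain. Gerber \cite{G74,G81} therefore studied barriers that grow
linearly in time, and Hipp \cite{H03} asked for the best strategy among all those whose
probability of ever being ruined stays below a prescribed level.

Hipp derived a Bellman equation for a discrete model and later computed candidate strategies
numerically \cite{H18,H20}. Dickson \& Drekic \cite{DD} optimized over threshold strategies,
and Albrecher et al.\ \cite{AGH} over corridor strategies in L\'evy models, which gives lower
bounds for the value. Optimality results are available for modified problems. Hern\'andez et
al.\ \cite{HJM} constrain the discounted ruin probability, which leads back to constant
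barriers. Strini \& Thonhauser \cite{ST} look for an equilibrium instead of an optimum. The
closest result is due to Grandits \cite{Gr}, who treats Brownian motion on a finite horizon and
shows that a continuous time-dependent barrier is optimal for the penalized problem. To our
knowledge, the optimal strategy for the infinite-horizon constraint has not been identified in
the Brownian model or in the Cram\'er-Lundberg model. The difficulty is that dividends are
discounted and ruin is not, so that the problem is two-dimensional.

In this paper we solve Hipp's problem for the whole class of processes in \cite{LR}, under the
net profit condition. There is a continuous non-decreasing curve $b$, depending only on the
surplus process and the discount rate $q$, such that the unique optimal strategy pays out
everything above $b(t+s)$ at time $s$ (Theorem \ref{main}). The initial surplus and the ruin
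bound enter only through the shift $t$. The curve is the limit of thresholds given by scale
functions (Proposition \ref{thresholds}), and Theorem \ref{growth} gives its exact growth. When
there is an adjustment coefficient $R$, one finds Gerber's linear barrier as an asymptote, with
slope $q/R$. For Pareto claims the curve grows exponentially.

The method comes from the ratcheting problem of \cite{AAM}. There, a quantity that moves in one
direction only is taken as a second state variable and restricted to finitely many values. At
each value, going backwards, one selects the smallest member of a one-parameter family of
solutions that respects an obstacle. A concave-convex shape of that solution yields a
threshold, and a curve appears as the grid is refined. In \cite{AAM} the monotone quantity is
the dividend rate. Here it is the weight of a unit of dividends relative to survival. It is not
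controlled, and we let it move at exponential times, as in the randomization of Carr \cite{C}
and Bouchard et al.\ \cite{BET}; see Jiang \& Pistorius \cite{JP} for a related iteration with
Brownian surplus. With jumps the concave-convex shape cannot be read off a formula. The main
step (Proposition \ref{shape}) derives it from the fact that \emph{marginal} values are ordered
along the recursion. The use of log-convex tails goes back to \cite{LR}.

Section \ref{s2} sets up the problem. Section \ref{s3} solves it for finitely many weights, and
Section \ref{s4} passes to the limit. Section \ref{s5} constructs the curve, proves its
optimality and determines its growth. Examples follow in Section \ref{s6} and concluding
remarks in Section \ref{s7}. Two technical proofs are placed in an appendix.

\section{Model and basic results}\label{s2}

Let $X$ be a spectrally negative L\'evy process with $X_0=0$, relative to a filtration
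$(\mathcal F_s)$ that satisfies the usual conditions. Its Laplace exponent is
\[
\psi(\lambda)=\log\E e^{\lambda X_1}=\mu\lambda+\frac{\sigma^2}{2}\lambda^2
+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\Pi(dy),
\]
where $\mu>0$ and $\int (y\wedge y^2)\,\Pi(dy)<\infty$. Write $\Pb(y)=\Pi((y,\infty))$.
Throughout the paper we assume:
\begin{quote}
Either $\Pi=0$ and $\sigma>0$, or $\Pb$ is positive and log-convex on $(0,\infty)$.
\end{quote}
In the second case $\Pb$ is strictly decreasing and $\Pi$ has a right-continuous density $\pi$,
with $\pi/\Pb$ non-increasing. By the \emph{classical case} we mean that $\sigma=0$ and $\Pi$
is finite.

Given an initial surplus $x\geq0$, a strategy is an adapted, non-decreasing, right-continuous
process $D$ with $D_{0-}=0$ and $D_s-D_{s-}\leq(x+X_s-D_{s-})^+$. The controlled surplus is
$U_s=x+X_s-D_s$ and the ruin time is $\tau=\inf\{s\geq0:U_s<0\}$. For $q>0$ put
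\[
J(x;D)=\E\int_{[0,\tau]}e^{-qs}\,dD_s,\qquad P(x;D)=\PP(\tau=\infty),\qquad \varphi(x)=P(x;0).
\]
Our aim is to solve
\begin{equation}\label{problem}
\mathcal V(x,\alpha)=\sup\{J(x;D):\ \PP(\tau<\infty)\leq\alpha\},\qquad 1-\varphi(x)<\alpha<1 .
\end{equation}
We do so through the penalized problems
\begin{equation}\label{V}
V(t,x)=\sup_D\big\{e^{-qt}J(x;D)+P(x;D)\big\},\qquad t\in\R .
\end{equation}
Functions of the surplus are set to zero on $(-\infty,0)$, and their derivatives at $0$ are
understood as limits from the right.

\begin{remark}\label{scale}\normalfont
For $r\geq0$ let $\Phi_r$ be the largest root of $\psi=r$, and let $W_r$ be the scale function,
that is, the continuous increasing function on $[0,\infty)$ with Laplace transform
$1/(\psi-r)$. We use the following facts. Item (c) is \cite[Theorem 1.2]{LR} (it is elementary
if $\Pi=0$), and the others can be found in \cite[Chapter 8]{K} and \cite{KKR}. In (a) and (b),
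$D=0$.
\begin{enumerate}
\item[(a)] $\varphi=\mu W_0$. If $0\le x<y$ and $\tau_y$ is the first time at which $U$ exceeds
$y$, then $\E[e^{-r\tau_y};\tau_y<\tau]=W_r(x)/W_r(y)$.
\item[(b)] For $r>0$ and $v\geq0$, we have
$\E\int_0^\tau e^{-rs}v(U_s)\,ds=\int_0^\infty\big(e^{-\Phi_ry}W_r(x)-W_r(x-y)\big)v(y)\,dy$.
At an independent exponential time of rate $r$, the supremum
$\overline X_s=\sup_{u\leq s}X_u$ is exponential with rate $\Phi_r$.
\item[(c)] $W_r$ has a positive log-convex derivative on $(0,\infty)$.
\item[(d)] $W_r'/W_r$ is non-increasing and tends to $\Phi_r$.
\item[(e)] $W_r(0)>0$ if and only if $X$ has bounded variation. In that case $X_s>0$ for all
small $s>0$; otherwise $X$ enters $(-\infty,0)$ immediately. Moreover, $W_r'(0)\in(0,\infty]$
is finite if and only if $\sigma>0$ or $\Pi$ is finite.
\end{enumerate}
Being positive, convex and integrable, $\varphi'$ decreases strictly to zero. By subadditivity,
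$\E\overline X_s$ grows at most linearly.
\end{remark}

It is convenient to index the dividends by the amount already paid, as in \cite{BK}. The unit
$w\geq0$ is paid at the time $\theta_w$ and from the surplus level $Y_w$, where
\[
\theta_w=\inf\{s\geq 0:D_s>w\},\qquad Y_w=x+X_{\theta_w}-w .
\]
Then $J(x;D)=\E\int_0^{D_\tau}e^{-q\theta_w}dw$, and $Y_w\geq0$ for $w<D_\tau$.

A \emph{barrier} is a right-continuous function $\zeta:[0,\infty)\to[0,\infty]$. Outside the
classical case we also require it to be bounded away from zero on bounded intervals. The
associated \emph{barrier strategy} is $D_s=\sup_{u\leq s}(x+X_u-\zeta(u))^+$. It satisfies
\begin{equation}\label{barrier}
U_s\leq\zeta(s),\qquad Y_w\geq\zeta(\theta_w).
\end{equation}

\begin{lemma}\label{basic}
(a) Every strategy satisfies $D_{s\wedge\tau}\leq x+\overline X_s$ and
$J(x;D)\leq x+1/\Phi_q$. Hence
\begin{equation}\label{bounds}
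\varphi(x)\leq V(t,x)\leq\varphi(x)+e^{-qt}(x+1/\Phi_q).
\end{equation}
The function $V$ is convex in $t$, and both $V$ and $e^{qt}(V-\varphi)$ are non-increasing in
$t$.

(b) As $s\to\infty$, both $\E[\varphi(U_s);s<\tau]$ and $\E[V(t+s,U_s);s<\tau]$ tend to
$P(x;D)$.

(c) If $W_0(0)>0$ and $D$ is a barrier strategy, then $U_\tau<0$ a.s.\ on $\{\tau<\infty\}$.
\end{lemma}

\begin{pf}
(a) We have $D_s\leq x+X_s$ for $s<\tau$ and $D_\tau\leq D_{\tau-}\vee(x+X_\tau)$. Now use
$J=\E\int_0^\infty qe^{-qs}D_{s\wedge\tau}ds$ and Remark \ref{scale}(b). The other claims follow
from \eqref{V} and $P\leq\varphi$.

(b) Take expectations in
$\PP(\tau=\infty\mid\mathcal F_s)\leq\varphi(U_s)1_{\{s<\tau\}}\leq1_{\{s<\tau\}}$, and use
\eqref{bounds}.

(c) Suppose that $U_\tau=0$. By Remark \ref{scale}(e), $X$ stays above $X_\tau$ for a while
after $\tau$. If $\zeta$ is locally bounded away from zero, no dividends are paid just after
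$\tau$. In the classical case $X$ increases just after $\tau$, and $\zeta\geq0$. Either way
$U\geq0$ just after $\tau$, which is impossible.
\end{pf}

Next we write the generator in a form that needs only one derivative. Let $\mathcal C$ consist
of the functions $f$ that are continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with
$e^{-\lambda x}f'(x)$ integrable for some $\lambda$, and with $f(0)=0$ if $W_0(0)=0$. The
Stieltjes measure $df$ includes the atom $f(0)$ at zero. Put
\[
\nu(y)=\mu+\int_y^\infty\Pb(\xi)\,d\xi,\qquad
Kf(x)=\frac{\sigma^2}{2}f'(x)+\int_{[0,x]}\nu(x-\xi)\,df(\xi),\quad x>0 .
\]
The function $\nu$ is integrable at zero and has Laplace transform
$\psi(\lambda)/\lambda^2-\sigma^2/2$. Thus $Kf$ is continuous on $(0,\infty)$, and $K$
multiplies Laplace transforms by $\psi(\lambda)/\lambda$. Comparing transforms gives, for
$r\geq0$,
\begin{equation}\label{inversion}
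f=\Big(Kf-r\int_0^{\,\cdot}f\Big)*dW_r .
\end{equation}
On smooth functions that vanish near $-\infty$, Taylor's formula shows that the generator of
$X$ is $\LL f(x)=\frac{\sigma^2}{2}f''(x)+\int_0^\infty\nu(y)f''(x-y)\,dy$. Fix a smooth
probability density $g$ with compact support in $(0,1)$, and let
$f^\eps(x)=\int f(x+\eps\xi)g(\xi)\,d\xi$ for $0<\eps<1$. Since convolutions commute,
\begin{equation}\label{LK}
\LL f^\eps=\big((Kf)^\eps\big)'\quad\text{on }[0,\infty),\qquad f\in\mathcal C .
\end{equation}

Let $F(s,x)$ be a $C^{1,2}$ function that vanishes for $x\leq-1$, with $\partial_xF$ and
$\partial_{xx}F$ bounded and $\partial_sF$ of linear growth. For a bounded stopping time
$\varsigma\leq\tau$, It\^o's formula gives
\begin{equation}\label{ito}
F(0,x)=\E\Big[F(\varsigma,U_\varsigma)-\int_0^\varsigma(\partial_sF+\LL F)(s,U_s)\,ds
+\int_0^{D_\varsigma}\partial_xF(\theta_w,Y_w)\,dw\Big].
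\end{equation}
The last integral accounts for both continuous and lump-sum payments. The stochastic integrals
are martingales because $\partial_xF$ is bounded and $\int(y\wedge y^2)\,\Pi(dy)<\infty$.

\begin{lemma}\label{survival}
For every strategy, $P(x;D)\leq\varphi(x)-\E\int_0^{D_\tau}\varphi'(Y_w)\,dw$. Equality holds
for barrier strategies.
\end{lemma}

\begin{pf}
We have $K\varphi=\mu$, so $\LL\varphi^\eps=0$ on $[0,\infty)$. Also
$(\varphi^\eps)'\uparrow\varphi'$ there. Apply \eqref{ito} to $\varphi^\eps$ with
$\varsigma=s\wedge\tau$, and let $\eps\to0$ and then $s\to\infty$. The two sides of the claim
differ by $\E[\varphi(U_\tau);\tau<\infty]$, which vanishes for barrier strategies by Lemma
\ref{basic}(c).
\end{pf}

In particular, the bound $\alpha=1-\varphi(x)$ allows no dividends at all. The bound $\alpha=1$
gives de Finetti's problem. This explains the range of $\alpha$ in \eqref{problem}.

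\section{Hamilton-Jacobi-Bellman equations for finitely many weights}\label{s3}

Formally, $V$ solves
\[
\max\{\partial_tV+\LL V,\ e^{-qt}-\partial_xV\}=0,\qquad V(\infty,\cdot)=\varphi .
\]
In this section the weight $e^{-qt}$ is replaced by one that runs through finitely many values
$\eta_0>\dots>\eta_{n-1}>\eta_n=0$. It steps down at the jumps of a Poisson process $N$ of rate
$r>0$, independent of $\mathcal F_\infty$. The equation becomes the system
\[
\max\{\LL v_i+r(v_{i+1}-v_i),\ \eta_i-v_i'\}=0\quad(i<n),\qquad v_n=\varphi ,
\]
which we solve backwards.

\subsection{One obstacle problem}

For $\eta>0$, let $\mathcal A_\eta$ be the set of $v\in\mathcal C$ that are non-negative,
non-decreasing and concave on $[0,\infty)$, with $v'(\infty)<\eta$. Given
$v\in\mathcal A_\eta$, consider the family $f_a=aW_r-rW_r*v$, $a\in\R$. Taking Laplace
transforms shows that
\begin{equation}\label{Kf}
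Kf_a(x)=a+r\int_0^x(f_a-v).
\end{equation}
The derivative $f_a'=aW_r'-rW_r*dv$ is locally Lipschitz on $(0,\infty)$, because $W_r'$ is
convex and $W_r*dv$ is $C^1$. We have $f_a'(x)\geq\eta$ if and only if $a\geq A(x)$, where
\begin{equation}\label{A}
A(x)=\frac{\eta+r\int_{[0,x]}W_r(x-\xi)\,dv(\xi)}{W_r'(x)},\qquad x\geq0 .
\end{equation}
By Remark \ref{scale}(d), for every $\xi\geq0$,
\begin{equation}\label{ratio}
\frac{W_r(x-\xi)}{W_r'(x)}=\frac{W_r(x-\xi)}{W_r(x)}\,\frac{W_r(x)}{W_r'(x)}
\quad\text{is non-decreasing in $x>0$, with limit }\frac{e^{-\Phi_r\xi}}{\Phi_r}.
\end{equation}

\begin{lemma}
The function $A$ has a smallest maximizer $z\in[0,\infty)$.
\end{lemma}

\begin{pf}
$A$ is continuous on $[0,\infty)$, and by \eqref{ratio} it tends to
$a_\infty=r\int_0^\infty e^{-\Phi_ry}v(y)\,dy$. By Remark \ref{scale}(b),
$f_{a_\infty}(x)\leq\E\int_0^\infty re^{-rs}v(x+\overline X_s)\,ds$. Hence
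$\limsup_{x\to\infty} f_{a_\infty}(x)/x\leq v'(\infty)<\eta$. So $f'_{a_\infty}<\eta$ at some
point, and there $A>a_\infty$.
\end{pf}

Put $a=A(z)>0$. Then $\mathcal S_\eta v:=f_a$ is the smallest member of the family whose
derivative stays above the obstacle $\eta$. Its derivative first touches the obstacle at the
\emph{threshold} $z$. We define
\[
\mathcal T_\eta v(x)=f_a(x\wedge z)+\eta\,(x-z)^+ .
\]
Note that $\mathcal T_\eta v\in\mathcal C$, and that
$\mathcal T_{c\eta}(cv)=c\,\mathcal T_\eta v$ for $c>0$. We write $f\preceq h$ if
$f(0)\leq h(0)$ and $f'\leq h'$ on $(0,\infty)$.

\begin{lemma}\label{comparison}
(a) Let $v\in\mathcal A_\eta$ and $\tilde v\in\mathcal A_{\tilde\eta}$, with $v\preceq\tilde v$
and $\eta\leq\tilde\eta$. Then $\mathcal T_\eta v\preceq\mathcal S_{\tilde\eta}\tilde v$.

(b) If $h\in\mathcal C$ is concave on $[0,\infty)$ and $h\preceq\mathcal S_\eta v$, then
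$h\preceq\mathcal T_\eta v$.
\end{lemma}

\begin{pf}
(a) Let $f=\mathcal S_\eta v$ and $\tilde f=\mathcal S_{\tilde\eta}\tilde v$. By \eqref{A} we
have $a\leq\tilde a$, so $f(0)\leq\tilde f(0)$. By \eqref{ratio},
\[
\frac{\tilde f'(x)-f'(x)}{W_r'(x)}
=\tilde a-a-r\int_{[0,\infty)}\frac{W_r(x-\xi)}{W_r'(x)}\,d(\tilde v-v)(\xi)
\]
is non-increasing. If $z>0$, it is non-negative at $z$, since
$\tilde f'(z)\geq\tilde\eta\geq\eta=f'(z)$. So $\tilde f'\geq f'$ on $(0,z]$. On $(z,\infty)$
we have $\tilde f'\geq\eta$.

(b) For $x>z$ we have $h'(x)\leq h'(z)\leq(\mathcal S_\eta v)'(z)=\eta$.
\end{pf}

The next lemma describes the generator above a threshold.

\begin{lemma}\label{affine}
Let $y\geq0$ and $u>0$. Let $h\in\mathcal C$ satisfy $h(0)\geq0$, $h'\geq u$ on $(0,y)$ and
$h'=u$ on $(y,\infty)$, and let $m$ be the non-negative measure $dh(\xi)-u\,d\xi$ on $[0,y]$.
Then, for $x>y$,
\begin{equation}\label{Kh}
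(Kh)'(x)=u\,\nu(x)-\int\Pb(x-\xi)\,m(d\xi).
\end{equation}
This function is locally absolutely continuous on $(y,\infty)$, with derivative
\[
H(x)=\int\pi(x-\xi)\,m(d\xi)-u\,\Pb(x).
\]
If $\Pi=0$ then $H=0$. Otherwise $H/\Pb$ is non-increasing on $(y,\infty)$.
\end{lemma}

\begin{pf}
For all $x>0$,
\begin{equation}\label{Ksplit}
Kh(x)=\frac{\sigma^2}{2}h'(x)+u\int_0^x\nu+\int_{[0,x\wedge y]}\nu(x-\xi)\,m(d\xi).
\end{equation}
Differentiating gives both formulas. In the product
\[
\frac{\pi(x-\xi)}{\Pb(x)}=\frac{\pi(x-\xi)}{\Pb(x-\xi)}\cdot\frac{\Pb(x-\xi)}{\Pb(x)},
\]
both factors are non-increasing in $x$ by log-convexity.
\end{pf}

\begin{proposition}\label{shape}
Let $v\in\mathcal A_\eta$ satisfy $v\preceq\mathcal S_\eta v$, and let $h=\mathcal T_\eta v$,
with threshold $z$.

(a) The function $h$ is concave on $[0,\infty)$ and $v\preceq h$. Outside the classical case,
$z>0$.

(b) The function $Kh$ is $C^1$ on $(0,\infty)$. The residual $E=(Kh)'+r(v-h)$ vanishes on
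$(0,z]$, and for $x>z$,
\[
-\int_z^x\big(\eta\Pb(\xi)+r(\eta-v'(\infty))\big)\,d\xi\leq E(x)\leq0 .
\]

(c) The function $h-\frac{h(1)}{\varphi(1)}\varphi$ is convex on $[0,\infty)$.
\end{proposition}

\begin{pf}
Let $f=f_a=\mathcal S_\eta v$. Call $y\geq0$ a \emph{low point} if $u:=f'(y)$ is finite and
$f'\geq u$ on $(0,y')$ for some $y'>y$. The threshold $z$ is a low point. We show that $f$ is
convex to the right of every low point.

Fix a low point $y$, and put
\[
h_y(x)=f(x\wedge y)+u(x-y)^+,\qquad \Theta(x)=Kh_y(x)-a-r\int_0^x(h_y-v).
\]
By \eqref{Kf}, $\Theta=K(h_y-f)-r\int_0^{\,\cdot}(h_y-f)$. So $\Theta$, extended by zero to
$(-\infty,0]$, is continuous and vanishes up to $y$. By \eqref{inversion},
\begin{equation}\label{hf}
h_y-f=\Theta*dW_r .
\end{equation}
Since $h_y\leq f$ on $[y,y']$, it follows that
\begin{equation}\label{notpos}
\Theta\text{ is not strictly positive throughout any interval }(y,y+\eps).
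\end{equation}

\emph{Step 1: $\Theta'(y+)=0$.} By \eqref{notpos} it is enough to show $\Theta'(y+)\geq0$.
Suppose first that $y>0$. Use \eqref{Ksplit} for $h_y$, together with $f'(y-\eps)\geq f'(y)$
and $\nu(y-\eps-\xi)-\nu(y-\xi)\geq\eps\Pb(y-\xi)$. This gives
\[
Kf(y)-Kf(y-\eps)\leq u\int_{y-\eps}^y\nu+\int_{y-\eps}^y\nu(y-\xi)\,(f'(\xi)-u)\,d\xi
-\eps\int_{[0,y-\eps]}\Pb(y-\xi)\,m(d\xi).
\]
The second term on the right is $o(\eps)$, because $f'$ is Lipschitz near $y$ and $\nu$ is
integrable at zero. Divide by $\eps$ and let $\eps\to0$. By \eqref{Kf},
\[
r(f-v)(y)\leq u\,\nu(y)-\int_{[0,y)}\Pb(y-\xi)\,m(d\xi).
\]
By \eqref{Kh}, this says that $\Theta'(y+)\geq0$.

Now let $y=0$. Then $W_r'(0)<\infty$, so either $\sigma>0$ or we are in the classical case. If
$\sigma>0$, then $f(0)=v(0)=0$ and $\Theta'(0+)=u\,\nu(0+)>0$. This contradicts \eqref{notpos},
so $0$ is not a low point. In the classical case $(Kf)'=\nu(0)f'-\Pb*df$, which has the same
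limit at zero as $(Kh_y)'$. Hence $\Theta'(0+)=0$.

\emph{Step 2: $\Theta$ is concave.} By Lemma \ref{affine},
\begin{equation}\label{theta2}
\Theta''(x)=H(x)-r\,(u-v'(x))\qquad\text{for a.e.\ }x>y .
\end{equation}
Let $c=r(u-v'(y))$. The hypothesis $v\preceq f$ gives $c\geq0$, and the concavity of $v$ gives
$r(u-v'(x))\geq c$. It remains to show that $H\leq c$, which is clear if $\Pi=0$. Otherwise
$\Pb(y+)$ is finite by Step 1, so $H(y+)$ exists in $(-\infty,\infty]$. If $H(y+)>c$, then
$\Theta''>0$ just to the right of $y$, contradicting Step 1 and \eqref{notpos}. Therefore
\[
H(x)\leq H(y+)\,\frac{\Pb(x)}{\Pb(y+)}\leq c\,\frac{\Pb(x)}{\Pb(y+)}\leq c .
\]
So $\Theta$ is $C^1$, concave and non-increasing on $\R$. By \eqref{hf}, $f-h_y$ is convex.
Thus $f$ is convex on $[y,\infty)$.

\emph{Step 3: conclusion.} Suppose that $f'(x_1)<f'(x_2)$ for some $0<x_1<x_2\leq z$. A
minimizer of $f'$ on $[0,x_2]$ is then a low point. By Step 2,
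$\eta=f'(z)\geq f'(x_2)>f'(x_1)\geq\eta$, which is absurd. So $h$ is concave. Lemma
\ref{comparison}(b) gives $v\preceq h$, and Step 1 gives the claim on $z$. This proves (a).
For (b), take $y=z$. Then $E=\Theta'$, and the lower bound follows from \eqref{theta2} and
$H\geq-\eta\Pb$.

For (c), combine \eqref{Kf} with \eqref{inversion} for $W_0$ to get $f-aW_0=rW_0*(f-v)$. As
$v\preceq f$, this function is non-negative, non-decreasing and convex on $[0,\infty)$. Since
$W_0$ is concave, $h-aW_0$ has the same three properties. In particular
$a\leq h(1)/W_0(1)$, and (c) follows from the concavity of $W_0=\varphi/\mu$.
\end{pf}

\subsection{The backward recursion}

Define
\begin{equation}\label{recursion}
v_n=\varphi,\qquad v_i=\mathcal T_{\eta_i}v_{i+1}\quad(i=n-1,\dots,0).
\end{equation}
Let $z_i$ and $E_i$ be the corresponding thresholds and residuals. For $i\geq n$ put
$v_i=\varphi$, $\eta_i=0$, $z_i=\infty$ and $E_i=0$.

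\begin{theorem}\label{finite}
Proposition \ref{shape} applies at every step of \eqref{recursion}. For every strategy $D$,
possibly depending on the past of $N$,
\[
\E\int_{[0,\tau]}\eta_{N_s}\,dD_s+\PP(\tau=\infty)\leq v_0(x).
\]
Equality holds for the barrier $\zeta(s)=z_{N_s}$.
\end{theorem}

\begin{pf}
Since $W_0=W_r-rW_r*W_0$, we have $\mathcal S_{\eta_{n-1}}\varphi=\varphi+(a-\mu)W_r$. Its
derivative is at least $\eta_{n-1}$ while $\varphi'(\infty)=0$, so $a>\mu$. Hence
$\varphi\preceq\mathcal S_{\eta_{n-1}}\varphi$. Suppose that the proposition applied at step
$i+1$. Then $v_{i+1}\in\mathcal A_{\eta_i}$ and $v_{i+2}\preceq v_{i+1}$. As
$\eta_{i+1}<\eta_i$, Lemma \ref{comparison}(a) yields
\[
v_{i+1}=\mathcal T_{\eta_{i+1}}v_{i+2}\preceq\mathcal S_{\eta_i}v_{i+1},
\]
which is the hypothesis at step $i$.

In It\^o's formula for $v^\eps_{N_s}(U_s)$, the term $r(v_{i+1}^\eps-v_i^\eps)$ replaces the
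time derivative in \eqref{ito}. By \eqref{LK},
\[
v_0^\eps(x)=\E\Big[v^\eps_{N_{s\wedge\tau}}(U_{s\wedge\tau})
-\int_0^{s\wedge\tau}E^\eps_{N_u}(U_u)\,du
+\int_0^{D_{s\wedge\tau}}(v^\eps_{N_{\theta_w}})'(Y_w)\,dw\Big].
\]
On $[0,\infty)$ we have $E_i^\eps\leq0$ and $(v_i^\eps)'\geq\eta_i$. Letting $\eps\to0$,
\[
v_0(x)\geq\E\big[v_{N_s}(U_s);s<\tau\big]+\E\int_{[0,s\wedge\tau]}\eta_{N_u}\,dD_u .
\]
Moreover $E_i^\eps\to0$ uniformly on $[0,z_i]$, and $(v_i^\eps)'=\eta_i$ on $[z_i,\infty)$. So
for the barrier $z_{N_s}$ there is equality, by \eqref{barrier} and Lemma \ref{basic}(c).
Finally let $s\to\infty$. The first term tends to $\PP(\tau=\infty)$ by Lemma \ref{basic}(b),
because $U_s\leq x+\overline X_s$ and $\PP(N_s<n)$ decays exponentially.
\end{pf}

\section{Convergence from finitely many weights to the continuous case}\label{s4}

From now on, given $t_0\in\R$, $r>q$ and $n\geq1$, we take
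\[
\delta=1-q/r,\qquad \eta_i=e^{-qt_0}\delta^{\,i}\quad(i<n).
\]

\begin{theorem}\label{convergence}
There is a constant $C$, depending only on $X$ and $q$, such that
\[
|v_0(x)-V(t_0,x)|\leq Ce^{-qt_0}(1+x)\big(r^{-1/2}+e^{-qn/(2r)}\big),\qquad x\geq0 .
\]
\end{theorem}

See the appendix for the proof. We let $r\to\infty$ with $n\geq r^2$. The theorem also applies
to the last $n-i$ steps of the recursion. By Lemma \ref{basic}(a), $V$ is locally Lipschitz in
$t$, uniformly for bounded $x$. Hence $V$ is continuous on $\R\times[0,\infty)$, and
\begin{equation}\label{unif}
v_{\lfloor rs\rfloor}(x)\longrightarrow V(t_0+s,x)\quad\text{uniformly for bounded }s,x\geq0 .
\end{equation}
We define the \emph{optimal curve} by
\begin{equation}\label{b}
b(t)=\inf\{x>0:\ \partial_xV(t,x)=e^{-qt}\}\in[0,\infty].
\end{equation}

\begin{proposition}\label{properties}
The function $V(t,\cdot)$ belongs to $\mathcal C$, is concave on $[0,\infty)$ and satisfies
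$\partial_xV\geq e^{-qt}$. For $t<t'$,
\begin{equation}\label{order}
\varphi\preceq V(t',\cdot)\preceq V(t,\cdot)\preceq e^{q(t'-t)}V(t',\cdot).
\end{equation}
The curve $b$ is non-decreasing and left-continuous. Outside the classical case it is positive.
\end{proposition}

\begin{pf}
Concavity, the lower bound on the slope and Proposition \ref{shape}(c) pass to the limit, as
does the condition at zero. A concave function that differs from a convex one by a $C^1$
function is $C^1$. So $V(t,\cdot)\in\mathcal C$.

By Proposition \ref{shape}(a), $\varphi\preceq v_0$. By Lemma \ref{comparison} and induction,
$v_0$ increases in the order $\preceq$ when the weights are multiplied by a constant larger
than one. The same is true when the terminal function $\varphi$ is multiplied by such a
constant. Now $e^{qt_0}v_0$ is obtained from the weights $\delta^i$ and the terminal function
$e^{qt_0}\varphi$. This gives \eqref{order} in the limit.

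The last inequality in \eqref{order} shows that $b$ is non-decreasing. For $y>0$,
\begin{equation}\label{test}
b(t)>y\iff V(t,y+1)-V(t,y)>e^{-qt}.
\end{equation}
So $b$ is lower semicontinuous, and hence left-continuous.

If $\sigma=0$ and $\Pi$ is infinite, then $\varphi'(0)=\infty$, and $b>0$ by \eqref{order}. If
$\sigma>0$, then $b(t)=0$ would mean that $V(t,x)=e^{-qt}x$ for all $x$. But waiting until time
$s$ and then paying everything gives $J\geq e^{-qs}(x+\mu\E[s\wedge\tau])$. This exceeds $x$ if
$0<x<\mu/q$ and $s$ is small.
\end{pf}

Put $Q(y,x)=\int_y^{x}(q+\Pb(\xi))\,d\xi$ for $x>y$, and $Q(y,x)=0$ otherwise. In $V^\eps$ the
smoothing acts on the variable $x$.

\begin{proposition}\label{hjb}
For $t_0<t_1$ and $x\geq0$,
\begin{equation}\label{twosided}
-e^{-qt_0}Q(b(t_0),x+\eps)\leq\frac{1}{t_1-t_0}\Big(V^\eps(t_1,x)-V^\eps(t_0,x)
+\int_{t_0}^{t_1}\LL V^\eps(t,x)\,dt\Big)\leq0 .
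\end{equation}
\end{proposition}

\begin{pf}
Let $I=\lfloor r(t_1-t_0)\rfloor$, so that $I<n-1$ for large $r$. By \eqref{LK},
\begin{equation}\label{sum}
v_I^\eps(x)-v_0^\eps(x)+\frac1r\sum_{i<I}\LL v_i^\eps(x)=\frac1r\sum_{i<I}E_i^\eps(x).
\end{equation}
For fixed $\eps$ and $x$, the map $f\mapsto\LL f^\eps(x)$ is continuous under uniform
convergence on $[0,x+1]$. So by \eqref{unif} the left side tends to the bracket in
\eqref{twosided}. Since $r(\eta_i-\eta_{i+1})=q\eta_i$, Proposition \ref{shape}(b) gives
$-\eta_0Q(z_i,x+\eps)\leq E_i^\eps(x)\leq0$. If $0<y<b(t_0)$, then the right side of
\eqref{test} holds on $[t_0,t_1]$. By \eqref{unif}, $v_i(y+1)-v_i(y)>\eta_i$ for all $i<I$ when
$r$ is large. Thus
\begin{equation}\label{liminf}
\liminf_{r\to\infty}\ \min_{i<I}z_i\geq b(t_0),
\end{equation}
and \eqref{twosided} follows.
\end{pf}

\section{The optimal strategies}\label{s5}

We will apply It\^o's formula to the $C^{1,2}$ functions
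\[
F^\eps(t,x)=\frac1\eps\int_t^{t+\eps}V^\eps(s,x)\,ds .
\]
They converge pointwise to $V$. By \eqref{twosided} and \eqref{order}, for $x\geq0$,
\begin{gather}
-e^{-qt}Q(b(t),x+\eps)\leq(\partial_t+\LL)F^\eps(t,x)\leq0,\label{F1}\\
e^{-q\eps}\,\partial_xV(t,x+\eps)\leq\partial_xF^\eps(t,x)\leq\partial_xV(t,x).\label{F2}
\end{gather}

\subsection{The optimal curve}

\begin{proposition}\label{continuous}
The curve $b$ is finite and continuous. For $0<x<y<b(t)$ and $D=0$,
\begin{equation}\label{harmonic}
V(t,x)=\E[V(t+\tau_y,y);\ \tau_y<\tau].
\end{equation}
\end{proposition}

\begin{pf}
For small $\eps$, $(\partial_t+\LL)F^\eps$ vanishes on $[t,\infty)\times[0,y]$ by \eqref{F1}.
So \eqref{harmonic} follows from \eqref{ito}, Lemma \ref{basic}(c) and bounded convergence. By
continuity in $t$, it extends to $y<b(t+)$.

The function $\varphi$ satisfies the same identity, and hence so does $k=V-\varphi$. As
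$e^{qt}k$ is non-increasing in $t$, Remark \ref{scale}(a) gives
\begin{equation}\label{kW}
k(t,x)\leq k(t,y)\,W_q(x)/W_q(y),\qquad 0<x<y<b(t).
\end{equation}
If $b(t)=\infty$, let $y\to\infty$. Since $k$ grows at most linearly and $W_q$ exponentially,
we get $V(t,\cdot)=\varphi$. This contradicts $\partial_xV\geq e^{-qt}$, so $b$ is finite.

Suppose that the interval $G=(b(t),b(t+))$ is not empty. By convexity in $t$, the limit
\[
j(x)=\lim_{s\downarrow0}\frac{V(t,x)-V(t+s,x)}{s}\geq0
\]
exists. The function $j$ is non-decreasing by \eqref{order}. It is convex on $G$, because
$V(t,\cdot)$ is affine there and $V(t+s,\cdot)$ is concave. Let $t_0\downarrow t$ and then
$t_1\downarrow t$ in \eqref{twosided}. This gives $j^\eps(x)=\LL V^\eps(t,x)$ when $x$ and
$x+\eps$ lie in $G$. By \eqref{LK}, $j=(KV(t,\cdot))'$ on $G$. So $j'=H$ a.e.\ on $G$, where
$H$ is given by Lemma \ref{affine} for $h=V(t,\cdot)$. Thus $H$ agrees a.e.\ on $G$ with a
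non-negative, non-decreasing function. By the same lemma, $H(x_1)>0$ implies $H(x_2)<H(x_1)$
for all $x_2>x_1$. Hence $H=0$ a.e.\ on $G$, and $j$ is constant on $G$.

Take $x<y$ in $G$. By \eqref{harmonic} and convexity in $t$,
\[
V(t,x)-V(t+s,x)\leq\big(V(t,y)-V(t+s,y)\big)\,\varphi(x)/\varphi(y).
\]
So $j(x)\leq j(y)\varphi(x)/\varphi(y)$, which forces $j=0$ on $G$. Being convex and
non-increasing, $V(\cdot,x)$ is then constant on $[t,\infty)$ for $x\in G$. By \eqref{bounds},
$V(t,\cdot)=\varphi$ on $G$. This is impossible, since $V(t,\cdot)$ is affine on $G$ and
$\varphi$ is strictly concave. So $b$ is right-continuous, and hence continuous.
\end{pf}

\begin{lemma}\label{strict}
For $x\geq0$, the limit $\Delta(t,x)=-\lim_{\eps\to0}(\partial_t+\LL)F^\eps(t,x)$ exists. It
is zero for $x\leq b(t)$ and strictly positive for $x>b(t)$. If $\Pi=0$, then
$\Delta(t,x)=qe^{-qt}(x-b(t))^+$.
\end{lemma}

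\begin{pf}
Note that $\Pb(b(t)+)$ is finite, because $b(t)=0$ occurs only in the classical case. So for
$x\leq b(t)$ the claim follows from \eqref{F1}.

By \eqref{Kh} and the continuity of $V$ and $b$, the function $(KV(t,\cdot))'(x)$ is jointly
continuous on the open set $\{x>b(t)\}$. On that set $\partial_xV=e^{-qt}$. Let $H$ be given by
Lemma \ref{affine} for $h=V(t,\cdot)$. For $b(t)<x_1<x$ we obtain
\[
(\partial_t+\LL)F^\eps(t,x)-(\partial_t+\LL)F^\eps(t,x_1)\longrightarrow
\int_{x_1}^x\big(H(\xi)-qe^{-qt}\big)\,d\xi .
\]
Use \eqref{F1} at $x_1$ and let $x_1\downarrow b(t)$. This shows that
$\Delta(t,x)=\int_{b(t)}^x(qe^{-qt}-H)$, which settles the case $\Pi=0$. In the other case,
$\Delta\geq0$ implies $H(b(t)+)\leq qe^{-qt}$. Then
$H(x)\leq qe^{-qt}\,\Pb(x)/\Pb(b(t)+)<qe^{-qt}$ for all $x>b(t)$.
\end{pf}

The curve can be computed from the one-dimensional maximizations of \eqref{A}.

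\begin{proposition}\label{thresholds}
As $r\to\infty$ with $n\geq r^2$, the threshold $z_0$ converges to $b(t_0)$.
\end{proposition}

\begin{pf}
By \eqref{liminf}, we only have to exclude that $z_0\geq y>b(t_0)$ along a sequence. Let
$\tilde v_i$ and $\tilde z_i$ come from the recursion with $2n$ steps. For $i\leq n$ we have
$\varphi\preceq\delta^{-i}\tilde v_{i+n}$. Applying Lemma \ref{comparison} $n$ times gives
$v_0\preceq\delta^{-i}\tilde v_i$, and hence $\tilde z_i\geq z_0\geq y$. For the longer
recursion, the right side of \eqref{sum} therefore vanishes when $x+\eps\leq y$. It follows
that $\Delta(t_0,x)=0$ for $x<y$, contrary to Lemma \ref{strict}.
\end{pf}

\subsection{Optimality of curve strategies}

For $t\in\R$, the \emph{curve strategy} $D^t$ is the barrier strategy with $\zeta(s)=b(t+s)$:
\[
D^t_s=\sup_{u\leq s}\big(x+X_u-b(t+u)\big)^+ .
\]

\begin{theorem}\label{penalized}
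The strategy $D^t$ attains the supremum in \eqref{V}. Any strategy that attains it has a.s.\
the same ruin time as $D^t$, and coincides with $D^t$ up to that time.
\end{theorem}

\begin{pf}
Apply \eqref{ito} to $F^\eps(t+\cdot,\cdot)$ with $\varsigma=s\wedge\tau$. For $D=D^t$, the
time integral tends to zero with $\eps$, by \eqref{barrier} and \eqref{F1}. By \eqref{barrier}
and \eqref{F2}, the last integrand is at most $e^{-q(t+\theta_w)}$. With Lemma \ref{basic}(c)
we get
\[
V(t,x)\leq\E[V(t+s,U_s);s<\tau]+e^{-qt}J(x;D^t).
\]
Optimality follows from Lemma \ref{basic}(b) as $s\to\infty$.

For an arbitrary strategy, the same formula and Fatou's lemma give
\begin{align*}
V(t,x)\geq{}&e^{-qt}J(x;D)+P(x;D)+\E[V(t+\tau,U_\tau);\tau<\infty]
+\E\int_0^\tau\Delta(t+s,U_s)\,ds\\
&+\E\int_0^{D_\tau}\big(\partial_xV(t+\theta_w,Y_w)-e^{-q(t+\theta_w)}\big)\,dw .
\end{align*}
The last three terms are non-negative, so they vanish if $D$ is optimal. By Lemma \ref{strict}
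and right-continuity, $U_s\leq b(t+s)$ for $s<\tau$. Hence $D_s\geq D_s^t$ for $s<\tau$. Also
$Y_w\geq b(t+\theta_w)$, and thus $w\leq D^t_{\theta_w}$, for a.e.\ $w<D_\tau$. Hence
$D_s\leq D_s^t$ for $s\leq\tau$. So the two strategies agree before $\tau$.

Let $\tau<\infty$. If $D_\tau<D^t_\tau$, then $D^t$ jumps at $\tau$ and leaves a non-negative
surplus. This would give $U_\tau>0$, so in fact $D_\tau=D_\tau^t$. Finally,
$V(t+\tau,U_\tau)=0$ implies that $U_\tau<0$, or that $U_\tau=0$ and $X$ has unbounded
variation. In both cases $D^t$ is ruined at $\tau$ as well.
\end{pf}

It remains to match the constraint. The following lemma is proved in the appendix.

\begin{lemma}\label{range}
For $x>0$, the function $t\mapsto P(x;D^t)$ is continuous. It tends to $0$ as $t\to-\infty$ and
to $\varphi(x)$ as $t\to\infty$.
\end{lemma}

\begin{theorem}\label{main}
Let $x>0$ and $1-\varphi(x)<\alpha<1$. There is $t^*\in\R$ such that the curve strategy
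$D^{t^*}$ has ruin probability exactly $\alpha$. This strategy is optimal in \eqref{problem},
and up to the ruin time it is the only optimal strategy. Moreover,
\[
\mathcal V(x,\alpha)=\min_{t\in\R}\ e^{qt}\big(V(t,x)-1+\alpha\big),
\]
and the minimum is attained at $t^*$.
\end{theorem}

\begin{pf}
Lemma \ref{range} provides $t^*$. If $D$ satisfies the constraint, then for every $t$,
\[
e^{-qt}J(x;D)+1-\alpha\leq e^{-qt}J(x;D)+P(x;D)\leq V(t,x).
\]
By Theorem \ref{penalized}, both inequalities are equalities for $t=t^*$ and $D=D^{t^*}$. This
proves optimality and the formula. Any other optimal strategy also gives equality at $t=t^*$, so
it attains the supremum in \eqref{V}. Theorem \ref{penalized} then identifies it with
$D^{t^*}$.
\end{pf}

\subsection{Growth of the optimal curve}

Since $\varphi'$ is log-convex and decreasing, the limit
\[
R=-\lim_{x\to\infty}(\log\varphi')'(x+)\in[0,\infty)
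\]
exists. If $1-\varphi(x)\sim C_0e^{-R_0x}$ with $C_0,R_0>0$, then $R$ is the adjustment
coefficient $R_0$, and $\varphi'(x)\sim C_0Re^{-Rx}$. Let $\rho$ be the positive root of
\[
\psi(\rho)=q\,(1+\rho/R),
\]
with $\rho=\infty$ if $R=0$ or if there is no such root.

\begin{theorem}\label{growth}
As $t\to\infty$,
\[
e^{qt}\varphi'(b(t))\longrightarrow\frac{1}{1+R/\rho}\qquad\text{and}\qquad
\frac{b(t)}{t}\longrightarrow\frac qR\in(0,\infty].
\]
In particular, if $1-\varphi(x)\sim C_0e^{-Rx}$ with $C_0,R>0$, then
\[
b(t)=\frac qR\,t+\frac1R\log\big(C_0R\,(1+R/\rho)\big)+o(1).
\]
\end{theorem}

\begin{pf}
The first limit implies the other claims. For large $t$, define $\ell=\ell(t)>0$ by
$\varphi'(\ell)=e^{-qt}$. Then $\ell(t)\to\infty$, and $b(t)\geq\ell(t)$ by \eqref{order}.
Recall that $k=V-\varphi$ is non-negative and non-decreasing in $x$.

\emph{The case $R=0$.} By \eqref{kW} and Remark \ref{scale}(d),
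$\Phi_q\,k(t,b(t))\leq\partial_xk(t,b(t))\leq e^{-qt}$. Since
$\partial_xk\geq e^{-qt}-\varphi'$, it follows that
\[
\int_{\ell(t)}^{b(t)}\big(1-e^{qt}\varphi'(x)\big)\,dx\leq1/\Phi_q .
\]
Suppose that $e^{qt}\varphi'(b(t))\leq1-2\eps$ along a sequence. As $R=0$, for any fixed $L$ we
eventually have $e^{qt}\varphi'\leq1-\eps$ on $[b(t)-L,b(t)]$. So $\eps L\leq1/\Phi_q$ for
every $L$, a contradiction.

\emph{The case $R>0$.} We compare with the stopping problem of Novikov \& Shiryaev \cite{NS},
see also \cite{KS}, and recall its solution. For $c>0$ let $X_s^c=X_s-qs/c$ and
$M_c=\sup_{s\leq\mathbf e}X^c_s$, where $\mathbf e$ is an independent exponential time of rate
$q$. Define $y_c\geq0$ by $e^{-cy_c}=\E e^{-cM_c}$, and put
\[
\chi_c(y)=\big(1-e^{-c(y-y_c)}\big)^+,\qquad\omega_c(y)=\E\chi_c(y+M_c),\qquad
\kappa_c(y)=\int_{-\infty}^y\omega_c .
\]
The variable $M_R$ is exponential with rate $\rho$, or zero if $\rho=\infty$. So
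$e^{-Ry_R}=(1+R/\rho)^{-1}$. Since $e^{qt}\varphi'(\ell+y)\to e^{-Ry}$ locally uniformly, we
have to show that $b(t)-\ell(t)\to y_R$.

Dropping the positive part in $\chi_c$ shows that $\omega_c(y)\geq1-e^{-cy}$, with equality if
and only if $y\geq y_c$. For a stopping time $\theta$, the strong Markov property gives
\begin{equation}\label{NS}
\E\big[e^{-q\theta}\omega_c(y+X^c_\theta);\theta<\infty\big]
=\E\Big[\chi_c\big(y+\sup_{\theta\leq s\leq\mathbf e}X_s^c\big);\theta<\mathbf e\Big]
\leq\omega_c(y)-\chi_c(y)\,\PP(\theta\geq\mathbf e).
\end{equation}
The left side equals $\omega_c(y)$ if $\theta$ is the first time at which $y+X^c$ exceeds
$y_c$.

Let $k_t(y)=e^{qt}k(t,\ell+y)$. We claim that $k_t\to\kappa_R$. Put
$c=c(t)=-(\log\varphi')'(\ell+)$, so that $c(t)\downarrow R$. By log-convexity,
\[
e^{qt}\varphi'(\ell+y)\geq e^{-cy}\quad(y\geq-\ell),\qquad
e^{qt}\varphi'(\ell+y)\leq e^{-Ry}\quad(y\geq0).
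\]
Lemma \ref{survival}, the first of these bounds and \eqref{NS} give
\begin{equation}\label{upper}
k_t(y)\leq\sup_D\ \E\int_0^{D_\tau}e^{-q\theta_w}\big(1-e^{-c(y-w+X^c_{\theta_w})}\big)\,dw
\leq\int_0^\infty\omega_c(y-w)\,dw=\kappa_{c}(y).
\end{equation}
Here $\kappa_c(y)\to\kappa_R(y)$ by dominated convergence, since
$M_c\leq\overline X_{\mathbf e}$. For a lower bound, start from $\ell+y$ and use the barrier
$\zeta(s)=\ell+y_R+qs/R$. Then $\theta_w$ is the first time at which $y-w+X^R$ exceeds $y_R$,
and $Y_w\geq\ell$. Lemma \ref{survival} and the second bound give
\[
k_t(y)\geq\E\int_0^{D_\tau}e^{-q\theta_w}\,\omega_R(y-w+X^R_{\theta_w})\,dw .
\]
The processes $D$ and $U-\ell$ do not depend on $t$, so $\tau\uparrow\infty$ as $t\to\infty$.
By the case of equality in \eqref{NS}, the right side increases to $\kappa_R(y)$. This proves
the claim. The convergence is locally uniform, because $k_t$ is monotone.

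The concave functions $y\mapsto e^{qt}(V(t,\ell+y)-\varphi(\ell))$ therefore converge to a
$C^1$ function, and so their derivatives converge:
\[
e^{qt}\partial_xV(t,\ell+y)\longrightarrow\omega_R(y)+e^{-Ry}.
\]
The limit exceeds $1$ for $y<y_R$. Hence $\liminf(b(t)-\ell(t))\geq y_R$.

Suppose that $b(t)-\ell(t)>y_2>y_1>y_R$ along a sequence. Let $\theta$ be the first time at
which $X$ exceeds $y_2-y_1$. The identity \eqref{harmonic} for $k$ gives
\[
k_t(y_1)\leq\E\big[e^{-q\theta}\,k_{t+\theta}\big(y_2-\ell(t+\theta)+\ell(t)\big)\big].
\]
We have $\ell(t+s)-\ell(t)\to qs/R$, and the integrand is bounded for large $t$. In the limit,
using \eqref{NS} integrated in $y$,
\[
\kappa_R(y_1)\leq\E\big[e^{-q\theta}\kappa_R(y_1+X^R_\theta)\big]
\leq\kappa_R(y_1)-\PP(\theta\geq\mathbf e)\int_{y_R}^{y_1}\chi_R .
\]
This is a contradiction, so $b(t)-\ell(t)\to y_R$.
\end{pf}

\begin{remark}\normalfont
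Since $X_s/s\to\mu$, there are two regimes. If $q<\mu R$, a surviving company pays dividends at
the long-run average rate $\mu-q/R$, whatever the values of $x$ and $\alpha$. If $q>\mu R$, the
optimal strategy a.s.\ stops paying dividends after a finite time.
\end{remark}

\section{Examples}\label{s6}

\paragraph{Brownian surplus.}
Let $\Pi=0$. Then $\varphi(x)=1-e^{-Rx}$ with $R=2\mu/\sigma^2$, and $\rho=q/\mu$. So
\[
b(t)=\frac{q\sigma^2}{2\mu}\,t+\frac{\sigma^2}{2\mu}
\log\Big(\frac{2\mu}{\sigma^2}\Big(1+\frac{2\mu^2}{q\sigma^2}\Big)\Big)+o(1).
\]
For the parameters $\mu=4$, $\sigma=2$, $q=0.1$ of \cite{AAM}, the asymptote is
$0.05\,t+\frac12\log162$.

In this model the curve also satisfies a closed equation. Apply \eqref{ito} to $F^\eps$ with
$D=0$. By Lemma \ref{strict}, \eqref{F1} and dominated convergence,
\[
V(t,x)=\varphi(x)+q\int_0^\infty e^{-q(t+s)}\,\E\big[(x+X_s-b(t+s))^+;\,s<\tau\big]\,ds .
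\]
By the reflection principle, the expectation equals
\[
\E(X_s+x-b(t+s))^+-e^{-Rx}\,\E(X_s-x-b(t+s))^+ .
\]
Differentiating at $x=b(t)$ and writing $Z_s^\pm=X_s-b(t+s)\pm b(t)$, we obtain
\[
1=Re^{qt-Rb(t)}+q\int_0^\infty e^{-qs}\Big(\PP(Z_s^+>0)
+e^{-Rb(t)}\,\E\big[1+RZ_s^-;\,Z_s^->0\big]\Big)\,ds .
\]

\paragraph{Exponential claims.}
Take the classical case with premium rate $p$, claim intensity $\beta$ and exponential claims
of mean $1/\gamma$. Then $\varphi(x)=1-C_0e^{-Rx}$, where $R=\gamma-\beta/p$ and
$C_0=\beta/(p\gamma)$. Also $\psi(\lambda)=p\lambda(\lambda+R)/(\lambda+\gamma)$. If $q<pR$,
Theorem \ref{growth} holds with $\rho=q\gamma/(pR-q)$.

If $q\geq pR$, then $M_R=0$. Whenever $\ell(t)>0$, the bound \eqref{upper} holds with $c=R$ and
reads $k_t(y)\leq\int_0^{y^+}(1-e^{-R\xi})\,d\xi$. It is attained by paying $y^+$ at once and
nothing afterwards. Choose $t$ such that $1-\varphi(\ell(t))=\alpha$. The proof of Theorem
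\ref{main} then gives
\[
\mathcal V(x,\alpha)=x-\frac1R\log\frac{C_0}{\alpha},\qquad C_0e^{-Rx}<\alpha<C_0 .
\]
A sufficiently impatient owner thus uses the whole admissible ruin probability for one initial
payment.

\paragraph{Pareto claims.}
Take the classical case with $\Pb(y)=\beta(1+y)^{-d}$, $d>1$. By the subexponential ruin
estimate \cite{EV}, $1-\varphi(x)\sim\mu^{-1}\int_x^\infty\Pb$. The monotone density theorem
gives $\varphi'\sim\Pb/\mu$. So $R=0$, and
\[
b(t)\sim(\beta/\mu)^{1/d}\,e^{qt/d}.
\]

\section{Conclusion}\label{s7}

For spectrally negative L\'evy models with log-convex jump tails, a bound on the ruin
probability replaces de Finetti's constant barrier by a rising one. The barrier is never
lowered, although no such restriction was imposed, and all bounds lead to time shifts of the
same curve. We obtained this curve as the limit of a recursion of obstacle problems of the kind
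used for ratcheting in \cite{AAM}, with an error bound for the values, and determined its
growth in both the light-tailed and the heavy-tailed case. Claim distributions without a
log-convex tail are not covered. For those, several bands can already occur without the
constraint \cite{AM}, and it would be interesting to know how the bands move with time.

\section{Appendix}

\begin{pf}[Proof of Theorem \ref{convergence}]
By Lemma \ref{basic}(a), every strategy, whether or not it depends on $N$, satisfies
\[
\Big|\int_{[0,\tau]}\big(\eta_{N_s}-e^{-q(t_0+s)}\big)\,dD_s\Big|
\leq e^{-qt_0}\sum_{j\geq0}(x+\overline X_{j+1})\,B_j ,
\]
where $B_j=\sup_{j\leq s\leq j+1}|\delta^{N_s}1_{\{N_s<n\}}-e^{-qs}|$. The process
$e^{qs}\delta^{N_s}$ is a martingale with mean one and second moment $e^{q^2s/r}$. By Doob's
inequality and $r>q$,
\[
\E\sup_{s\leq j+1}|e^{qs}\delta^{N_s}-1|\leq2\big(e^{q^2(j+1)/r}-1\big)^{1/2}
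\leq2q\sqrt{(j+1)/r}\;e^{q(j+1)/2}.
\]
For $s\geq j$ we have $\delta^{N_s}1_{\{N_s\geq n\}}\leq\delta^{n/2}\delta^{N_j/2}$, and the
mean of the right side is at most $e^{-qn/(2r)}e^{-qj/2}$. Hence
\[
\E B_j\leq e^{-qj/2}\Big(2qe^{q/2}\sqrt{(j+1)/r}+e^{-qn/(2r)}\Big).
\]
Since $B_j$ is independent of $X$, the two criteria differ, for each strategy, by at most the
quantity stated in the theorem.

The inequality in Theorem \ref{finite} now bounds $V(t_0,x)-v_0(x)$. For each fixed path of
$N$, the barrier $z_{N_s}$ defines a strategy admissible in \eqref{V}. Conditioning on $N$ and
using the equality in Theorem \ref{finite} bounds $v_0(x)-V(t_0,x)$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{range}]
By Theorem \ref{penalized},
\begin{equation}\label{PJ}
P(x;D^t)=V(t,x)-e^{-qt}J(x;D^t).
\end{equation}
The limit as $t\to\infty$ follows from Lemma \ref{basic}(a). For $t<0$ the surplus is at most
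$b(0)$ during $[0,|t|]$. So $P(x;D^t)\leq\PP(X_1\geq-b(0))^{\lfloor|t|\rfloor}$. This tends to
zero as $t\to-\infty$, because $X_1$ is unbounded below.

By \eqref{PJ}, it remains to show that $J(x;D^t)$ is continuous. Let $t_j\to t$. Write
$U^j,\tau^j$ for the surplus and ruin time under $D^{t_j}$, and $U,\tau$ for those under $D^t$.
All processes are continued after ruin by their defining formulas. Since $b$ is continuous and
$X$ has no upward jumps, $D^t$ is continuous on $[0,\infty)$, and $D^{t_j}\to D^t$ locally
uniformly. As $\Pi$ has no atoms, the compensation formula shows that a.s.\ no jump of $X$
takes $U$ exactly to zero.

We claim that $\tau^j\to\tau$ a.s. The definition of $\tau$ gives $\limsup\tau^j\leq\tau$. In
the classical case, $U^j$ can only be ruined by a claim. For $s<\tau$ there are finitely many
claims in $[0,s]$, and $U$ is positive after each of them. So $\tau^j>s$ for large $j$.

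In the other cases $b>0$, so $U_0>0$. Let $\tau'=\inf\{s:U_s\leq0\}$. As $U$ has no upward
jumps, it is bounded away from zero on $[0,s]$ for $s<\tau'$. Hence
$\liminf\tau^j\geq\tau'$, and it suffices to show that $\tau'=\tau$. This is clear if
$\tau'=\infty$ or $U_{\tau'}<0$. If $U_{\tau'}=0$, then $U$ is continuous at $\tau'$ and lies
below the barrier near that time. So for some rational $s<\tau'$, the process $U$ agrees with
$U_s+X_\cdot-X_s$ from time $s$ until some time after $\tau'$. It is therefore enough to know
that $X$, started from a positive point, a.s.\ first enters $(-\infty,0]$ and $(-\infty,0)$ at
the same time. For unbounded variation this follows from Remark \ref{scale}(e). For bounded
variation we have $\varphi(0)>0$, so a first entrance exactly at zero would give $\inf_sX_s$ an
atom in $(-\infty,0)$. The continuity of $\varphi$ excludes this, and the claim follows.

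Consequently $D^{t_j}_{s\wedge\tau^j}\to D^t_{s\wedge\tau}$ for every $s$. By Lemma
\ref{basic}(a) and dominated convergence,
\[
J(x;D^{t_j})=\E\int_0^\infty qe^{-qs}D^{t_j}_{s\wedge\tau^j}\,ds\longrightarrow J(x;D^t).
\]
\end{pf}

\begin{thebibliography}{99}\small

\bibitem{AAM} H. Albrecher, P. Azcue and N. Muler (2022). Optimal ratcheting of dividends in a
Brownian risk model. \emph{SIAM J. Financial Math.} 13, 657--701. arXiv:2012.10632.

\bibitem{AGH} H. Albrecher, B. Garcia Flores and C. Hipp (2025). Dividend corridors and a ruin
constraint. \emph{Insurance Math. Econom.} 121.

\bibitem{APP} F. Avram, Z. Palmowski and M. Pistorius (2007). On the optimal dividend problem
for a spectrally negative L\'evy process. \emph{Ann. Appl. Probab.} 17, 156--180.

\bibitem{AM} P. Azcue and N. Muler (2005). Optimal reinsurance and dividend distribution
policies in the Cram\'er-Lundberg model. \emph{Math. Finance} 15, 261--308.

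\bibitem{BK} F. Baldursson and I. Karatzas (1997). Irreversible investment and industry
equilibrium. \emph{Finance Stoch.} 1, 69--89.

\bibitem{BET} B. Bouchard, N. El Karoui and N. Touzi (2005). Maturity randomization for
stochastic control problems. \emph{Ann. Appl. Probab.} 15, 2575--2605.

\bibitem{C} P. Carr (1998). Randomization and the American put. \emph{Rev. Financial Stud.} 11,
597--626.

\bibitem{dF} B. de Finetti (1957). Su un'impostazione alternativa della teoria collettiva del
rischio. \emph{Trans. XVth Int. Congress of Actuaries} 2, 433--443.

\bibitem{DD} D. Dickson and S. Drekic (2006). Optimal dividends under a ruin probability
constraint. \emph{Ann. Actuar. Sci.} 1, 291--306.

\bibitem{EV} P. Embrechts and N. Veraverbeke (1982). Estimates for the probability of ruin with
special emphasis on the possibility of large claims. \emph{Insurance Math. Econom.} 1, 55--72.

\bibitem{G74} H. U. Gerber (1974). The dilemma between dividends and safety and a
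generalization of the Lundberg-Cram\'er formulas. \emph{Scand. Actuar. J.}, 46--57.

\bibitem{G81} H. U. Gerber (1981). On the probability of ruin in the presence of a linear
dividend barrier. \emph{Scand. Actuar. J.}, 105--115.

\bibitem{Gr} P. Grandits (2015). An optimal consumption problem in finite time with a
constraint on the ruin probability. \emph{Finance Stoch.} 19, 791--847.

\bibitem{HJM} C. Hern\'andez, M. Junca and H. Moreno-Franco (2018). A time of ruin constrained
optimal dividend problem for spectrally one-sided L\'evy processes. \emph{Insurance Math.
Econom.} 79, 57--68.

\bibitem{H03} C. Hipp (2003). Optimal dividend payment under a ruin constraint: discrete time
and state space. \emph{Bl\"atter der DGVFM} 26, 255--264.

\bibitem{H18} C. Hipp (2018). Company value with ruin constraint in Lundberg models.
\emph{Risks} 6, 73.

\bibitem{H20} C. Hipp (2020). Optimal dividend payment in de Finetti models: survey and new
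results and strategies. \emph{Risks} 8, 96.

\bibitem{JP} Z. Jiang and M. Pistorius (2012). Optimal dividend distribution under Markov
regime switching. \emph{Finance Stoch.} 16, 449--476.

\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero (2012). The theory of scale functions
for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}, Lecture Notes in Math.
2061, Springer, 97--186.

\bibitem{K} A. E. Kyprianou (2014). \emph{Fluctuations of L\'evy Processes with Applications},
2nd ed. Springer.

\bibitem{KS} A. E. Kyprianou and B. A. Surya (2005). On the Novikov-Shiryaev optimal stopping
problems in continuous time. \emph{Electron. Commun. Probab.} 10, 146--154.

\bibitem{L} R. Loeffen (2008). On optimality of the barrier strategy in de Finetti's dividend
problem for spectrally negative L\'evy processes. \emph{Ann. Appl. Probab.} 18, 1669--1680.

\bibitem{LR} R. Loeffen and J.-F. Renaud (2010). De Finetti's optimal dividends problem with an
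affine penalty function at ruin. \emph{Insurance Math. Econom.} 46, 98--108.

\bibitem{NS} A. Novikov and A. N. Shiryaev (2005). On an effective solution of the optimal
stopping problem for random walks. \emph{Theory Probab. Appl.} 49, 344--354.

\bibitem{ST} J. A. Strini and S. Thonhauser (2023). Time-inconsistent view on a dividend
problem with penalty. \emph{Scand. Actuar. J.}, 811--833.

\end{thebibliography}

\end{document}
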